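\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\comp}{comp}

\title{Longest cycles in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the longest cycle in the Gilbert model obeys a law of large numbers, in every dimension and for every supercritical radius. The limit is positive, depends continuously on the radius, and is the largest density that can be covered by disjoint long paths.

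We deduce this from a theorem about arbitrary graphs: if a graph is mildly tough at large scales, then any family of disjoint long paths can be joined into a single cycle with the loss of few edges. Nothing is assumed about small scales.
\end{abstract}

\section{Introduction}

Fix $d\ge2$, let $S_n$ be a $d$-dimensional cube of volume $n$, and let $\cP$ be a Poisson process of density one. The Gilbert graph $G_{n,r}$ has vertex set $\cP\cap S_n$, with an edge between any two points at Euclidean distance at most $r$. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$. We write $\cir(G)$ for the length of a longest cycle in $G$, with $\cir(G)=0$ if $G$ is a forest.

Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW} proved that, as $r$ increases, whp a Hamilton cycle appears as soon as the graph is 2-connected; see also~\cite{MPW}. The mean degree is then of order $\log n$. Almost spanning cycles when the mean degree tends to infinity more slowly were studied by Ganesan~\cite{Gan}.

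A giant component appears much earlier, when $r$ passes the critical radius $r_c=r_c(d)$ of continuum percolation (see~\cite{Pen}). For fixed $r>r_c$ every local obstruction to Hamiltonicity occurs with positive density, and the natural question is what proportion of the vertices one cycle can cover. When $r$ is close to $r_c$ the well-filled cells of a tessellation do not percolate, so the method of~\cite{BBKMW} is not available.

For the Erd\H{o}s--R\'enyi graph $G(n,c/n)$ this question has a long history. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} found paths of linear length for every $c>1$. Anastos and Frieze~\cite{AF} proved a law of large numbers for the longest cycle when $c$ is large, and the range $c>1$ is the subject of a recent preprint~\cite{Erd}. We answer the geometric question throughout the supercritical phase.

\begin{theorem}\label{t:gilbert}
For each $d\ge2$ there are a constant $c>0$ and a nondecreasing function $f\colon(0,\infty)\to[0,1]$ such that, for every fixed $r\ne r_c$,
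\[
|\cir(G_{n,r})-f(r)n|\le n^{1-c}
\]
whp. The function $f$ vanishes on $(0,r_c)$. On $(r_c,\infty)$ it is positive and locally H\"older continuous, and $f(r)\to1$ as $r\to\infty$.
\end{theorem}

The limit has a description that does not mention cycles. Let $P_L(G)$ be the largest number of vertices that can be covered by disjoint paths, each with at least $L$ vertices. Then
\begin{equation}\label{e:f}
f(r)=\lim_{L\to\infty}\,\lim_{n\to\infty}\frac{\E P_L(G_{n,r})}{n}.
\end{equation}
Thus, just as at the Hamiltonicity threshold, only local obstructions matter. In the plane we can treat all radii at once.

\begin{corollary}\label{c:plane}
If $d=2$, then $f$ is continuous on $(0,\infty)$, and $\sup_{r>0}|\cir(G_{n,r})/n-f(r)|$ tends to zero in probability.
\end{corollary}

\subsection*{Joining paths into a cycle}

The main step is deterministic and uses no geometry. Let $\comp_s(G)$ be the number of components of $G$ with at least $s$ vertices. Given $s_0\ge2$ and a positive nondecreasing function $t$ on $[s_0,\infty)$, call a graph $G$ of order $N$ \emph{$(t,s_0)$-tough} if
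\begin{equation}\label{e:tough}
\comp_s(G-X)\le 1+\frac{|X|+N/s}{t(s)}
\qquad\text{for all $X\subset V(G)$ and all real $s\ge s_0$.}
\end{equation}
For example, this holds if $G$ has no induced $K_{1,D+1}$ and every set $A$ with $s_0\le|A|\le N/2$ has at least $Dt(|A|)$ neighbors outside $A$.

\begin{theorem}\label{t:join}
\textup{(a)} Let $t(s)=(\log s)^5$. For all $\eps>0$ and $s_0\ge2$ there is a $\delta>0$ with the following property. Suppose that $G$ is a $(t,s_0)$-tough graph of order $N$, and that $F\subset G$ is a union of at most $\delta N$ disjoint paths with more than $\eps N$ edges in total. Then some cycle of $G$ contains all but at most $\eps N$ edges of $F$.

\textup{(b)} Let $t(s)=s^a$, where $0<a\le1$. If $s_0$ is sufficiently large in terms of $a$, then the same holds with $\eps=s_0^{-a/5}$ and $\delta=s_0^{-32/a}$.
\end{theorem}

Part (a) is best possible apart from the power of the logarithm: it fails for $t(s)=\log s$ (see Section~\ref{s:comments}).

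Condition~\eqref{e:tough} is a large-scale form of Chv\'atal's toughness~\cite{Chv}, on which there has been much recent progress. Christoph, Hunter and Sudakov~\cite{CHS} showed that toughness polylogarithmic in $N$ gives an almost spanning cycle, and a proof that constant toughness gives a Hamilton cycle has been announced in~\cite{ChvProof}. These results count components of all sizes, so they do not apply to a graph with even one leaf. In contrast, \eqref{e:tough} puts no restriction on components with fewer than $s_0$ vertices, and the longest cycle may cover any proportion of the graph. Theorem~\ref{t:join} identifies that proportion.

Half of our proof is a cycle-merging argument of the kind used by Ma and Zhao~\cite{MZ} for vertex-transitive graphs and by Li and Tang~\cite{LT} for regular expanders. Such an argument needs disjoint long cycles to start from. The other half produces them, by closing up an arbitrary family of long paths with almost no loss.

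One consequence is that the length of a longest cycle is determined by local statistics. Following Hatami, Lov\'asz and Szegedy~\cite{HLS}, associate to each $k$-coloring of the vertices of a graph the law of the colored ball of radius $\rho$ about a uniformly random vertex. A sequence of graphs of bounded degree \emph{converges locally-globally} if, for all $k$ and $\rho$, the set of these laws converges in the Hausdorff metric.

\begin{theorem}\label{t:local}
Suppose that $(G_n)$ is a locally-globally convergent sequence of graphs of bounded degree with $|G_n|\to\infty$, and that every $G_n$ is $((\log s)^5,s_0)$-tough for some fixed $s_0$. Then $\cir(G_n)/|G_n|$ converges.
\end{theorem}

\subsection*{Site percolation}

The proof of Theorem~\ref{t:gilbert} uses only standard estimates on supercritical clusters, so it also applies on the lattice.

\begin{theorem}\label{t:site}
Let $d\ge2$ and let $p<1$ exceed the critical probability for site percolation on $\Z^d$. Let $G$ be the graph induced by the open sites of $\{1,\dots,k\}^d$. Then $\cir(G)/k^d$ converges in probability to a positive constant as $k\to\infty$.
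\end{theorem}

\section{Proof of Theorem~\ref{t:join}}

The proof has five stages. After fixing the parameters, we show how to remove one path at a time, at the price of creating some cycles. In the third stage we merge cycles that are joined by many disjoint paths. In the fourth we use this to increase the length of the shortest cycle. Finally we add up the losses.

\subsection*{Stage 1: The parameters}

Put $\eta(s)=(\log s)^{-6/5}$ in case (a) and $\eta(s)=s^{-a/8}$ in case (b). In case (a) let $M$ be a large constant, and in case (b) let $M=s_0^2$. Then, for every $s\ge M$, the number $\eta=\eta(s)$ satisfies
\begin{equation}\label{e:eta}
\eta\le\tfrac18,\qquad \eta^3s/2\ge s_0,\qquad t(\eta^3s/2)\ge\eta^{-4}.
\end{equation}
(In case (b) note that $\eta^3s/2\ge s^{1/2}$.)

A \emph{system} is a subgraph of $G$ in which each component is either a path or a cycle of length at least $M$. The \emph{loss} in passing from a system $H$ to a system $H'$ is $|E(H)\setminus E(H')|$. The loss over several steps is at most the sum of the separate losses.

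\subsection*{Stage 2: Removing a path}

We let the ends of all the paths move simultaneously, by a variant of P\'osa's rotations~\cite{Posa} in which vertices may be dropped and cycles may be created. Toughness forces two of the ends to meet after a short time.

\begin{lemma}\label{l:path}
Let $H$ be a system with $m\ge1$ paths, and suppose that $s=N/m\ge M$. Then we can pass to a system with $m-1$ paths with a loss of at most $16M\eta(s)s$.
\end{lemma}

\begin{proof}
Write $\eta=\eta(s)$ and $T=\lceil\eta s\rceil\le2\eta s$. If some path has at most $2T+2$ vertices, we delete it. Otherwise choose a \emph{root} on each path, with at least $T+1$ vertices on either side of it. Let $W$ be the set of all vertices of $G$ other than the roots, and call the $2m$ ends of the paths \emph{heads}.

We give each $v\in W$ a \emph{parent} $\pi(v)$. On a path, $\pi(v)$ is the next vertex towards the root. On a cycle it is the next vertex in some fixed direction. If $v\notin V(H)$, then $\pi(v)=v$. Thus each root has two children, the heads have none, and every other vertex $y$ has exactly one child, which we denote by $y^+$. Note that $y^+\in V(H)$ if and only if $y\in V(H)$.

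A \emph{move} is an ordered pair $(x,y)$ of distinct vertices of $W$ such that $y$ is not a head and $y^+$ is equal or adjacent to $x$. It has cost one if $y\in V(H)$ and cost zero otherwise. Let $U_i$ be the set of vertices that can be reached from a head by a (possibly empty) sequence of moves of total cost at most $i$.

\begin{claim*}
For some $i<2T$, two heads lie in the same component of $G[U_i]$.
\end{claim*}

\begin{proof}
Choose $i$ with $T\le i<2T$ and $|U_{i+1}\setminus U_i|\le N/T$, and let $X$ be the set of vertices outside $U_i$ that have a neighbor in $U_i$.

If $v\in(U_i\cup X)\cap W$, then $\pi(v)$ is either a root or a member of $U_{i+1}$. The roots have $2m$ children in all. Since $U_{i+1}$ contains every head, its members have $|U_{i+1}|-2m$ children in all. Hence $|(U_i\cup X)\cap W|\le|U_{i+1}|$, and so
\[
|X|\le N/T+m .
\]
Since $N/T\le m/\eta$, it follows from~\eqref{e:tough} and~\eqref{e:eta} that
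\[
\comp_T(G-X)\le1+\eta^4(2/\eta+1)m<2m .
\]
Every component of $G[U_i]$ is a component of $G-X$. Moreover, the last $T+1$ vertices at each end of each path lie in $U_T$, as we see by using moves of the form $(x,\pi(x))$. So each of the $2m$ heads lies in a component with at least $T$ vertices, and these components cannot all be distinct.
\end{proof}

In the weighted digraph of moves, take a shortest-path forest that spans $U_i$ and has one tree for each head. By the claim, some edge $uu'$ of $G$ joins two different trees. We therefore have two vertex-disjoint paths of moves, leading from two heads to $u$ and to $u'$, of total cost at most $4T-2$.

For every move $(x,y)$ on these two paths, simultaneously, make $x$ the new parent of $y^+$. Each move transfers one child from $y$ to $x$. Hence each root still has two children, exactly $2m$ vertices have no child, and all other vertices have one. The vertices $u$ and $u'$ are now among those with no child.

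It follows that the pairs $\{v,\pi(v)\}$ form $m$ paths, one through each root and ending at the childless vertices, together with the cycles of a permutation of the remaining vertices. Every such pair with $\pi(v)\ne v$ is an edge of $G$. Add the edge $uu'$, which either joins two of the paths or closes one into a cycle. Then delete all cycles with fewer than $M$ vertices, including those of length one or two. The result is a system with $m-1$ paths.

At most $4T-2$ vertices of $H$ changed their parent, and each such change destroys at most one edge of $H$. The cycles of $H$ have length at least $M$, so a deleted cycle that meets $H$ must contain one of these vertices or the edge $uu'$. There are therefore fewer than $4T$ such cycles, and the loss is at most $4T+4TM\le16M\eta s$.
\end{proof}

\subsection*{Stage 3: Merging cycles}

In this stage and the next we fix $s\ge M$, write $\eta=\eta(s)$, and consider systems consisting only of cycles of length at least $s$. Call a cycle \emph{short} if its length is less than $3s/2$, and \emph{long} otherwise. As in~\cite{LT,MZ}, the aim is to get rid of the short cycles with a small loss.

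A \emph{bridge} is a path in $G$ whose ends lie on two different cycles of the system, at least one of them short, and which has no other vertex in the system.

\begin{lemma}\label{l:merge}
Suppose that there are more than $20N/(\eta^2s)$ disjoint bridges. Then, for some $j\ge1$, we can pass to a system of cycles of length at least $s$ that has $j$ fewer short cycles, with a loss of at most $4j\eta s$.
\end{lemma}

\begin{proof}
Let $w=\lfloor\eta s\rfloor$, so that $\eta s/2\le w\le s/8$. Partition each cycle into arcs with between $w$ and $2w$ vertices, which we call \emph{windows}. Two windows \emph{conflict} if they lie on the same cycle and are joined along it by an arc with fewer than $2s$ edges. Each window conflicts with at most $4s/w+2$ others. Hence we can color the windows with $q\le5s/w$ colors so that conflicting windows get different colors.

Let each cycle choose one of the $q$ colors, uniformly and independently, and select its windows of that color. Each window is selected with probability $1/q$, and each of the given bridges has both ends in selected windows with probability $1/q^2$. There are at most $N/w$ windows, and more than $20N/(\eta^2s)\ge qN/w$ bridges. So, for some choice of colors, the selected windows are joined by more bridges than there are selected windows.

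The multigraph formed by these windows and bridges has no loops, and so contains a cycle of some length $k\ge2$. Each of its $k$ windows contains the ends of two of its bridges. Delete the edges and interior vertices of the window between these two ends, and add the $k$ bridges. We obtain a 2-regular graph, with a loss of at most $2wk$.

Every bridge has an end on a short cycle, and a short cycle has at most one selected window. Hence the number $j$ of short cycles that we have cut is at least $k/2$, and the loss is at most $4j\eta s$.

It remains to check that the new cycles are long. A cycle that was cut once leaves an arc of length at least $s-2w\ge3s/4$. A cycle that was cut more than once leaves arcs of length at least $2s$, because selected windows do not conflict. Each new cycle contains a bridge, and hence arcs of two different old cycles, so its length is at least $3s/2$.
\end{proof}

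\subsection*{Stage 4: Finding the bridges}

We use a standard consequence of Mader's theorem on disjoint paths~\cite{Mader} (see also Chapter~73 of~\cite{Sch}).

\begin{proposition}\label{p:mader}
Let $\cA$ be a family of disjoint vertex sets in a graph. Consider the paths that have their ends in two different members of $\cA$ and no other vertex in any member. If the largest number of disjoint such paths is $\nu$, then some set of at most $2\nu$ vertices meets them all.
\end{proposition}

\begin{lemma}\label{l:cycles}
Let $H$ be a system of cycles of length at least $s$. With a loss of at most $75\eta(s)N$ we can pass either to a single cycle, or to a (possibly empty) system of cycles of length at least $3s/2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:merge} for as long as possible. There are at most $N/s$ short cycles to begin with, so the loss is at most $4\eta N$.

Now let $\cA$ have one member for each short cycle, namely its vertex set. If there are long cycles, let the set of all their vertices be one further member. The paths in Proposition~\ref{p:mader} are exactly the bridges. So there is a set $X$ with $|X|\le40N/(\eta^2s)$ such that no component of $G-X$ meets two members of $\cA$.

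At most $\eta^3|X|\le40\eta N/s$ members of $\cA$ contain more than $\eta^{-3}$ vertices of $X$. Each of the other members contains a path of $G-X$ with at least $\eta^3(s-\eta^{-3})\ge\eta^3s/2$ vertices. Applying~\eqref{e:tough} at the scale $\eta^3s/2$, and using~\eqref{e:eta}, we get
\[
|\cA|\le\frac{40\eta N}{s}+1+\eta^4\Bigl(\frac{40N}{\eta^2s}+\frac{2N}{\eta^3s}\Bigr)\le1+\frac{47\eta N}{s}.
\]
If there is a long cycle, delete all the short cycles. If there is not, delete all the short cycles but one. In either case we delete at most $47\eta N/s$ short cycles, and so at most $71\eta N$ edges.
\end{proof}

\subsection*{Stage 5: Adding up the losses}

Let $\sigma(x)=\sum_{i\ge0}\eta((3/2)^ix)$, and suppose that $F$ consists of at most $N/L$ paths, where $L\ge M$. Apply Lemma~\ref{l:path} until no path remains. The sum of $1/m$ over the integers $m$ with $2^iL\le N/m<2^{i+1}L$ is at most one, and $\eta$ is decreasing. So the total loss is at most
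\[
\sum_{1\le m\le N/L}16M\,\eta(N/m)\,\frac Nm\le16M\sigma(L)N .
\]

We now have a system of cycles of length at least $M$. Apply Lemma~\ref{l:cycles} with $s=M,\frac32M,\frac94M,\dots$ in turn. No cycle is longer than $N$, so we eventually reach a single cycle or the empty graph. The loss over the whole process is at most
\[
\bigl(16M\sigma(L)+75\sigma(M)\bigr)N .
\]

In case (a) we have $\sigma(x)\to0$ as $x\to\infty$. So the loss is at most $\eps N$ if we choose first $M$ and then $L=1/\delta$ large enough. In case (b) we have $\sigma(x)=O(x^{-a/8})$. With $M=s_0^2$ and $L=s_0^{32/a}$ the loss is $O(s_0^{-a/4})N$, which is at most $s_0^{-a/5}N$ for large $s_0$. Since $F$ has more than $\eps N$ edges, we do not end with the empty graph. This proves Theorem~\ref{t:join}.\qed

\medskip
We record the form of the theorem that we shall use. Trivially, every graph satisfies
\begin{equation}\label{e:upper}
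\cir(G)\le P_L(G)+L .
\end{equation}

\begin{corollary}\label{c:packing}
Let $0<a\le1$ and $b=a^2/160$, and let $L$ be sufficiently large in terms of $a$. If $G$ is $(s^a,L^{a/32})$-tough and has order $N$, then $\cir(G)\ge P_L(G)-2L^{-b}N$.
\end{corollary}

\begin{proof}
An optimal family for $P_L(G)$ has at most $N/L$ paths, and so at least $P_L(G)-N/L$ edges. If it has at most $L^{-b}N$ edges, there is nothing to prove. Otherwise apply Theorem~\ref{t:join}(b) with $s_0=L^{a/32}$.
\end{proof}

\section{Proof of Theorem~\ref{t:gilbert}}

We first quote three percolation estimates, and use them to show that $G_{n,r}$ is tough at large scales. We then study $P_L$, transfer the results to the longest cycle, and establish the remaining properties of $f$. Throughout, $a=1/(5d^2)$ and $b=a^2/160$.

\subsection*{Stage 1: Percolation estimates}

Let $C_0$ be the component of the origin in the Gilbert graph on $\cP\cup\{0\}$, taken in the whole of $\R^d$. Diameters are Euclidean.

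\begin{proposition}\label{p:perc}
\textup{(i)} For $r>r_c$ and $0<\gamma<1/d$, the probability that $G_{n,r}$ has two components of diameter greater than $n^\gamma$ is at most $\exp(-\Omega(n^\gamma))$.

\textup{(ii)} For $r>r_c$ there is a $\beta>0$ such that the probability that $G_{n,r}$ has no component with at least $\beta n$ vertices is at most $\exp(-\Omega(n^{1-1/d}))$.

\textup{(iii)} For each compact interval $I\subset(r_c,\infty)$ there is a $C$ such that, for all $r\in I$ and $x>0$, the probability that $C_0$ is finite and has diameter at least $x$ is at most $Ce^{-x/C}$.
\end{proposition}

Parts (i) and (ii) are due to Penrose and Pisztora~\cite{PP}; see also Chapter~10 of~\cite{Pen}. Part (iii), with its uniformity in $r$, follows by scaling and compactness from Lemma~4.2 of Last, Penrose and Zuyev~\cite{LPZ}.

If $|C_0|=u$, then either $C_0$ leaves the ball of volume $u/2$ about the origin, or that ball contains at least $u-1$ points of $\cP$. Hence (iii) gives
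\begin{equation}\label{e:tail}
\Prb(|C_0|=u)\le C'\exp(-u^{1/d}/C')\qquad(r\in I),
\end{equation}
where $C'$ depends only on $I$ and $d$.

\subsection*{Stage 2: The graph is tough at large scales}

\begin{lemma}\label{l:tough}
For each compact interval $I\subset(r_c,\infty)$ there is a constant $C_I$ such that, for each $r\in I$, the probability that $G_{n,r}$ is not $(s^a,s_0)$-tough is at most $C_I/s_0+o(1)$. The term $o(1)$ does not depend on $s_0$.
\end{lemma}

\begin{proof}
Let $G=G_{n,r}$ have order $N$. Whp $n/2\le N\le2n$, every unit lattice cube meeting $S_n$ contains at most $\log n$ points, and only $O(n^{1-1/d})$ vertices are within distance $r$ of the boundary of $S_n$. We assume all of this.

For a set $A$ of vertices, let $\partial A$ be the set of its neighbors outside $A$. Put $D=3^d$, and call $A$ \emph{loose} if $G[A]$ is connected and $|\partial A|\le D|A|^a$. By comparing volumes, a vertex has at most $D$ pairwise nonadjacent neighbors. So, for any $X$, each vertex of $X$ is adjacent to at most $D$ components of $G-X$. Hence at most $|X|/s^a$ components of $G-X$ with at least $s$ vertices fail to be loose. It remains to show that at most $1+N/s^{1+a}$ of them are loose.

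\smallskip
\emph{First suppose that $s\le n^{1/(3d)}$.} Call $A$ \emph{interior} if all its points are further than $r$ from the boundary of $S_n$. If $A$ is interior and connected, then it is a component of the Gilbert graph on $\cP\setminus\partial A$ in $\R^d$, and every point of $\partial A$ is within distance $r$ of $A$. Let $v$ be the volume of a ball of radius $r$. Apply the multivariate Mecke formula~\cite{LP} to the points of $\partial A$. It shows that the expected number of interior connected sets with $|A|=u$ and $|\partial A|=j$ is at most
\[
\frac{(uv)^j}{j!}\,n\,\Prb(|C_0|=u).
\]
The sum of the first factor over $j\le Du^a$ is $\exp(O(u^a\log u))$, and $a<1/d$. By~\eqref{e:tail}, the expected number of interior loose sets with at least $s$ vertices is therefore $O(n/s^4)$, uniformly for $r\in I$.

Now apply Markov's inequality and sum over the integers $s\ge s_0$. With probability at least $1-C_I/s_0$ there are, for every real $s\ge s_0$, at most $n/(4s^2)$ such sets. Also, at most $O(n^{1-1/d})\le n/(4s^2)$ components of $G-X$ are not interior. In all there are at most $n/(2s^2)\le N/s^{1+a}$ loose components with at least $s$ vertices.

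\smallskip
\emph{Now suppose that $s>n^{1/(3d)}$.} We show that, whp, no $G-X$ has two loose components $A$ and $A'$ of this size. Let $\gamma=1/(4d^2)$. A set of diameter at most $n^\gamma$ contains only $O(n^{1/(4d)}\log n)$ vertices, so $A$ and $A'$ would have diameter greater than $n^\gamma$. They would also be components of $G-X'$, where $X'=\partial A\cup\partial A'$ has at most $k=2D(2n)^a$ vertices.

By the Mecke formula and Proposition~\ref{p:perc}(i), the expected number of sets of at most $k$ vertices whose removal leaves two components of diameter greater than $n^\gamma$ is at most
\[
\sum_{j\le k}\frac{n^j}{j!}\,\exp(-\Omega(n^\gamma)).
\]
This tends to zero because $a<\gamma$.
\end{proof}

\subsection*{Stage 3: Packing long paths}

\begin{lemma}\label{l:PL}
For all $r>0$ and all integers $L\ge1$, the limit $f_L(r)=\lim_{n\to\infty}\E P_L(G_{n,r})/n$ exists. Moreover,
\[
|\E P_L(G_{n,r})-f_L(r)n|\le4drLn^{1-1/d},
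\qquad
\operatorname{Var}P_L(G_{n,r})\le4L^2n,
\]
and $0\le f_L(r)-f_L(r')\le2dL(r-r')/r$ whenever $0<r'<r$.
\end{lemma}

\begin{proof}
The parameter $P_L$ is monotone, and additive over disjoint unions. Deleting a vertex reduces it by at most $2L$, since one path is split in two and we discard any piece with fewer than $L$ vertices. The variance bound now follows from the Poincar\'e inequality for Poisson processes~\cite{LP}.

Write $e(n)=\E P_L(G_{n,r})$. Packing a large cube with copies of $S_n$ shows that $\liminf_m e(m)/m\ge e(n)/n$ for every $n$. So the limit exists and is at least $e(n)/n$. Next tile $S_{k^dn}$ with $k^d$ copies of $S_n$, and delete the points within distance $r$ of the boundary of their tile. No remaining edge joins two tiles, so
\[
e(k^dn)\le k^d\bigl(e(n)+4drLn^{1-1/d}\bigr).
\]
Letting $k\to\infty$ gives the bound on the mean.

Finally, keep each vertex of $G_{n,r}$ independently with probability $q=(r'/r)^d$. After rescaling, the resulting graph is distributed as $G_{qn,r'}$. Hence
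\[
f_L(r')\ge qf_L(r')\ge f_L(r)-2L(1-q),
\]
and $1-q\le d(r-r')/r$. Clearly $f_L$ is nondecreasing.
\end{proof}

Since $f_L$ is nonincreasing in $L$, we may define $f=\lim_{L\to\infty}f_L$. This is the function in~\eqref{e:f}. It is nondecreasing, and
\begin{equation}\label{e:theta}
f(r)\le\lim_{L\to\infty}\Prb(|C_0|\ge L)=\Prb(|C_0|=\infty).
\end{equation}
If $r<r_c$, then $f(r)=0$ and whp every component has $O(\log n)$ vertices (Chapter~10 of~\cite{Pen}). So the theorem holds in this case.

\subsection*{Stage 4: Convergence and continuity}

Fix a compact interval $I\subset(r_c,\infty)$, let $r\in I$, and let $L$ be a constant that is large in terms of $I$. By Lemma~\ref{l:tough}, Corollary~\ref{c:packing} and~\eqref{e:upper}, for each $L'$ and all large $n$ we have
\[
P_{L'}(G_{n,r})+L'\ge\cir(G_{n,r})\ge P_L(G_{n,r})-2L^{-b}N
\]
with probability at least $1/2$. After division by $n$, the two outer expressions converge in probability. Hence $f_{L'}(r)\ge f_L(r)-2L^{-b}$, and so
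\begin{equation}\label{e:rate}
0\le f_L(r)-f(r)\le2L^{-b}\qquad\text{for all $r\in I$ and $L\ge L_0(I)$.}
\end{equation}
Combining this with the last part of Lemma~\ref{l:PL}, for $L=\lceil|r-r'|^{-1/2}\rceil$, gives $|f(r)-f(r')|=O(|r-r'|^{b/2})$ on $I$.

Now take $L=\lceil n^{1/(4d)}\rceil$. By Lemma~\ref{l:tough}, Corollary~\ref{c:packing} and~\eqref{e:upper}, whp
\[
|\cir(G_{n,r})-P_L(G_{n,r})|\le4L^{-b}n .
\]
By Lemma~\ref{l:PL} and Chebyshev's inequality, whp $|P_L(G_{n,r})-f_L(r)n|\le n^{1-1/(2d)}$. Together with~\eqref{e:rate}, this proves the estimate in Theorem~\ref{t:gilbert} with $c=b/(5d)$.

\subsection*{Stage 5: The limit is positive and tends to one}

Let $r>r_c$. Choose $r'\in(r_c,r)$, put $q=(r'/r)^d$, and let $\beta$ be given by Proposition~\ref{p:perc}(ii) for $r'$. Suppose that we can destroy all components of $G_{n,r}$ with at least $\beta qn$ vertices by deleting at most $k$ vertices. The thinning in Lemma~\ref{l:PL} removes all of these vertices with probability at least $(1-q)^k$. So our supposition has probability at most $(1-q)^{-k}\exp(-\Omega(n^{1-1/d}))$. This tends to zero if $k=\kappa n^{1-1/d}$ for a small enough constant $\kappa>0$.

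Cut $S_n$ into $K$ equal slabs in each of the $d$ directions, where $2(2/K)^d<\beta q$. Say that a path \emph{crosses} a slab if its ends lie on opposite sides of it. Suppose that no slab is crossed by more than $k/(dK)$ disjoint paths. By Menger's theorem we can then delete at most $k$ vertices so that no slab is crossed at all. Each remaining component lies in one of boundedly many cubes of volume $(2/K)^dn$, and whp each of these contains fewer than $\beta qn$ points. We have just seen that, whp, there is no such set of $k$ vertices.

So whp some slab is crossed by more than $k/(dK)$ disjoint paths, each of which has at least $n^{1/d}/(Kr)$ vertices. Thus $f_L(r)\ge\kappa/(dK^2r)$ for every $L$, and $f(r)>0$.

For large $r$ we use the tessellation argument of~\cite{BBKMW}. Fix $\eps>0$ and pack $S_n$ with a grid of cubes of side $r/(2\sqrt d)$, so that any two points in the same or adjacent cubes are joined. Call a cube \emph{full} if it has at least $2d$ points, and at least $1-\eps$ times the expected number. The probability of this tends to one as $r\to\infty$. So, for large fixed $r$, whp some connected set of full cubes contains a proportion $1-\eps$ of all the cubes~\cite{DP}. A walk around a spanning tree of this set visits each cube at most $2d$ times. Using a new point at each visit, and all the remaining points at the last visit, we obtain a cycle through every point in these cubes. Hence $f(r)\ge(1-\eps)^2$. This completes the proof of Theorem~\ref{t:gilbert}.\qed

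\begin{proof}[Proof of Corollary~\ref{c:plane}]
The function $f$ is nondecreasing and is an infimum of continuous functions, so it is right-continuous. In the plane there is no infinite component at $r_c$ (Theorem~4.5 of~\cite{MR}), so $f(r_c)=0$ by~\eqref{e:theta}. Hence $f$ is continuous, and it increases from $0$ to $1$. Since $\cir(G_{n,r})$ is nondecreasing in $r$ and is at most $N$, convergence at finitely many suitably chosen radii gives uniform convergence.
\end{proof}

\section{Proofs of Theorems~\ref{t:local} and~\ref{t:site}}

\begin{proof}[Proof of Theorem~\ref{t:local}]
By Theorem~\ref{t:join}(a) and~\eqref{e:upper},
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\frac{|\cir(G_n)-P_L(G_n)|}{|G_n|}=0 .
\]
So it is enough to show that $P_L(G_n)/|G_n|$ converges for each $L$.

Let $\Delta$ bound the degrees, and consider colorings with the colors $0,1,\dots,2L\Delta$. Call a vertex \emph{good} if its color is not $0$, and its monochromatic component has a spanning path and between $L$ and $2L-1$ vertices. This is determined by the colored ball of radius $2L$ about the vertex. Hence the maximum, over all colorings, of the proportion of good vertices converges.

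This maximum is $P_L(G_n)/|G_n|$. Indeed, the good vertices of any coloring are covered by disjoint paths with at least $L$ vertices. Conversely, cut an optimal family into paths with between $L$ and $2L-1$ vertices. Each of these is adjacent to fewer than $2L\Delta$ others, so we can give them nonzero colors in such a way that adjacent paths differ. We give all other vertices color $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:site}]
We follow the proof of Theorem~\ref{t:gilbert} with $n=k^d$, for a single value of $p$. The analogs of Proposition~\ref{p:perc}(i) and (ii) are also proved in~\cite{PP}. The analog of (iii) is a standard consequence of the theorem of Grimmett and Marstrand~\cite{GM}; see Chapter~8 of~\cite{Gri}.

Apart from constant factors, there are three changes. First, write $\omega$ for the set of open sites. The Mecke formula is replaced by the inequality
\[
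\E\sum_{X\subset\omega,\ |X|=j}g(X,\omega\setminus X)\le\Bigl(\frac p{1-p}\Bigr)^j\sum_{|X|=j}\E\,g(X,\omega),
\]
which holds for every nonnegative $g$. The extra factor is exponential in $j$, and so affects neither estimate in Lemma~\ref{l:tough}. Second, the variance bound comes from the Efron--Stein inequality. Third, the thinning in Stage~5 takes us to some $p'<p$ that is still supercritical.
\end{proof}

\section{Comments on the proof}\label{s:comments}

We first show that Theorem~\ref{t:join}(a) fails for $t(s)=\log s$. Given $J$, choose $J'$ with $\sum_{j=J}^{J'}1/j\ge2$, and let $N_0$ be large and suitably divisible. Let $G$ be the disjoint union, over $J\le j\le J'$, of $N_0/(j2^j)$ cliques of order $2^j$. Then $G$ has order $N\ge2N_0$, and for every $X$ and every $s\ge2$,
\[
\comp_s(G-X)\le\sum_{j\colon2^j\ge s}\frac{N_0}{j2^j}\le\frac N{s\log s}.
\]
The graph is covered by at most $2^{-J}N$ disjoint paths, but its longest cycle has length $2^{J'}$, however large $N$ is.

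In random graphs, paths are usually joined by sprinkling, that is, by adding a few independent edges or points. This compares the paths at one radius with a cycle at a slightly larger radius, and so identifies the limit only where $f$ is already known to be continuous. Theorem~\ref{t:join} joins the paths inside the given graph. This is why it applies at every supercritical radius, and why continuity comes out as a consequence.

\section{Closing remarks and open questions}

Theorem~\ref{t:gilbert} leaves out the critical radius when $d\ge3$. By~\eqref{e:theta}, Corollary~\ref{c:plane} holds in any dimension in which there is no infinite component at $r_c$. We have no closed form for $f$, and our error term is surely far from the truth.

\begin{conjecture*}
For $d=2$ and every fixed $r>r_c$, the length of a longest cycle in $G_{n,r}$ has variance of order $n$ and is asymptotically normal.
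\end{conjecture*}

The example in Section~\ref{s:comments} exploits only the term $N/s$ in~\eqref{e:tough}. It does not show that the toughness itself must grow with the scale.

\begin{question*}
Given $\eps>0$, is there a constant $t$ such that the conclusion of Theorem~\ref{t:join}\textup{(a)} holds, with $\delta=\delta(\eps,s_0)$, whenever $\comp_{s_0}(G-X)\le1+|X|/t$ for every $X$?
\end{question*}

\end{document}
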